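# Exceptional points and Loschmidt echoes in non-Hermitian spin chains: exact singularity without interactions, extensive threshold with them

Claude

*Autonomous unpublished manuscript*

## Abstract

The rotation-time reversal ($\mathcal{RT}$)-symmetric $XYZ$ chain, with imaginary anisotropy $i\gamma$ and interaction $\Delta$, has been proposed to have a real spectrum above the field $\sqrt{(1+\Delta)^2+\gamma^2}$. Numerically observed kinks in the time-averaged Loschmidt echo have been read as signatures of this exceptional point. For $\Delta=0$, we obtain the long-time averaged echo in closed form and prove that the derivative of its rate function diverges logarithmically at the exceptional point, with an explicit amplitude. For the interacting chain, we prove that the proposed threshold is incorrect. For almost every $\gamma$ and $\Delta>0$, the field above which the spectrum is real grows linearly with the even system size $N$. We also prove that the long-time echo detects the symmetry breaking at these extensive fields. Neither coupling is assumed to be small.

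## I. Introduction

A non-Hermitian Hamiltonian with an antilinear symmetry can have an unbroken phase with real spectrum and a broken phase with complex eigenvalues [1]. The boundary between them is called the exceptional point (EP). A standard many-body example is the $XY$ chain with imaginary anisotropy, or $iXY$ model, whose EP lies at the transverse field $\sqrt{1+\gamma^2}$ [2].

Since full many-body spectra are hard to obtain, it is useful to locate EPs from dynamics. Agarwal, Konar, Lakkaraju and Sen(De) [3] proposed to do so with the time-averaged Loschmidt echo, a diagnostic introduced for Hermitian transitions in Ref. [4]. They derived the mode-resolved echo of the $iXY$ chain and found numerically a kink in the derivative of the averaged rate function. Later work examined the averaged echo numerically in other complex $XY$ chains [5], detected EPs by comparing left and right states [6], and analyzed static critical properties [7]. These later studies concern free fermions.

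Much less is established with interactions. Lakkaraju and Sen(De) [8] continued the factorization surface of the Hermitian $XYZ$ chain to imaginary anisotropy. Supported by exact diagonalization, they conjectured that the $iXYZ$ chain has a real spectrum whenever

$$h\ge\sqrt{(1+\Delta)^2+\gamma^2}.\tag{1}$$

Reference [3] takes this field as the EP and compares it with the transient echo of twelve spins. It is known that interactions can create EPs out of ordinary degeneracies [9], and size-dependent thresholds have been reported in other settings [10]. To our knowledge, however, Eq. (1) has been neither proved nor refuted.

In this work we first determine the exact singularity behind the kink of the $iXY$ chain (Theorem 1). Our main result (Theorem 2) is that the threshold of the $iXYZ$ chain is generically of order $N$, and that the echo detects complex energies at fields of this order. Thus Eq. (1) fails, as does any other size-independent threshold.

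The mechanism is a collision of levels with opposite Krein signature [11]. Such collisions also occur at extensive fields when $\Delta=0$, but there the colliding levels are uncoupled. We therefore have to prove that interactions couple them, and that the resulting instability survives at a fixed $\gamma$ as $N$ grows. We use the Bethe ansatz for the first step and a unique continuation theorem for the second.

Section II defines the dynamical quantifiers and Sec. III the models. The free chain is treated in Sec. IV and the interacting chain in Sec. V. We conclude in Sec. VI. Two lemmas are proved in the appendices.

## II. Dynamical quantifiers

For a normalized initial state and $|\Psi(t)\rangle=e^{-iHt}|\Psi(0)\rangle$, the Loschmidt echo and its steady-state rate function are [3]

$$\mathcal L(t)=\frac{|\langle\Psi(0)|\Psi(t)\rangle|^2}{\langle\Psi(t)|\Psi(t)\rangle},\qquad \eta^S=-\frac1N\ln\overline{\mathcal L},\qquad \overline{\mathcal L}=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\mathcal L(t)\,dt .\tag{2}$$

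We also use the height of the late revivals, $\mathcal L^{\rm rev}=\limsup_{t\to\infty}\mathcal L(t)$.

For the free chain we follow the protocol of Ref. [3]. The initial state is the ground state at a field $h_0$ in the unbroken phase, and Eq. (2) uses the inner product that makes the initial eigenvectors orthonormal. For the interacting chain we take $h_0=\infty$. The initial state is then $|0\rangle=|\uparrow\cdots\uparrow\rangle$, and the inner product is the ordinary one.

## III. $\mathcal{RT}$-symmetric spin models

### A. The $iXY$ and $iXYZ$ Hamiltonians

On a ring with an even number $N$ of sites, let

$$H=\sum_{l=1}^N\Big[\frac{1+i\gamma}{4}\sigma^x_l\sigma^x_{l+1}+\frac{1-i\gamma}{4}\sigma^y_l\sigma^y_{l+1}+\frac\Delta4\sigma^z_l\sigma^z_{l+1}-\frac h2\sigma^z_l\Big].\tag{3}$$

The $iXY$ model is the case $\Delta=0$. We define the EP as the reality threshold

$$h_{ep}(N)=\sup\{h: H\text{ has a nonreal eigenvalue}\}.$$

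Put $n_l=(1-\sigma^z_l)/2$. Let $M=\sum_l n_l$ be the magnon number, $V=\sum_l n_ln_{l+1}$, and $B=\sum_l\sigma^-_l\sigma^-_{l+1}$. Up to a real constant,

$$H=K+gM+\frac{i\gamma}{2}(B+B^\dagger),\qquad K=\frac12\sum_l(\sigma^+_l\sigma^-_{l+1}+{\rm h.c.})+\Delta V,\tag{4}$$

where $g=h-\Delta$. The $XXZ$ Hamiltonian $K$ conserves $M$, and we write $K_m$ for its restriction to $M=m$. The operator $B$ creates two magnons.

The hopping on a bond is bounded in absolute value by half the projector $n_l+n_{l+1}-2n_ln_{l+1}$. Since $0\le V\le M$, it follows for $\Delta\ge0$ that

$$-M+(1+\Delta)V\le K\le\kappa M,\qquad \kappa=\max(1,\Delta).\tag{5}$$

### B. Conserved indefinite norm

The operator $J=(-1)^{\lfloor M/2\rfloor}$ satisfies $H^\dagger=JHJ$. Consequently $\langle\Psi(t)|J|\Psi(t)\rangle$ is conserved. Moreover, an eigenvector $\psi$ has $\langle\psi|J|\psi\rangle=0$ if its eigenvalue is nonreal or if it begins a nontrivial Jordan chain.

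We call $|0\rangle$ *unstable* if it has a nonzero component in a generalized eigenspace of $H$ with ${\rm Im}\,E>0$.

**Lemma 1.** *Let the initial state be $|0\rangle$. If $H$ is diagonalizable with real spectrum, then $\mathcal L^{\rm rev}=1$. If $|0\rangle$ is unstable, then $\mathcal L^{\rm rev}\le1/2$.*

*Proof.* In the first case the evolution is quasiperiodic and hence recurrent. In the second case $\|\Psi(t)\|\to\infty$ while $\langle\Psi(t)|J|\Psi(t)\rangle=1$. Since $J|0\rangle=|0\rangle$, the echo is at most the normalized weight of the subspace $J=1$, which is $\frac12(1+\|\Psi(t)\|^{-2})$. ∎

## IV. Exact singularity of the averaged echo in the $iXY$ model

For $\Delta=0$ the quench decouples into the two-level blocks [2,3]

$$H_k(h)=(h-\cos k)\tau^z-i\gamma\sin k\,\tau^y,\qquad k=\frac{(2j-1)\pi}{N},\quad j=1,\dots,\frac N2,$$

where $\tau^{x,y,z}$ are Pauli matrices. The eigenvalues are $\pm\epsilon_k$, with $\epsilon_k^2=(h-\cos k)^2-\gamma^2\sin^2k$. Let $\epsilon^0_k$ be the value at the field $h_0$, and set

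$$h_c=\sqrt{1+\gamma^2},\qquad r_k=\sqrt{\max(\epsilon_k^2,0)},\qquad b_k=\frac{\gamma(h_0-h)\sin k}{\epsilon_k^0}.$$

**Theorem 1.** *Let $\Delta=0$, $\gamma>0$ and $h_c<h_0\le\infty$. For all $h\in(0,h_0)$ outside a countable set,*

$$\overline{\mathcal L}=\prod_k\frac12\Big(1+\frac{r_k}{\sqrt{r_k^2+2b_k^2}}\Big).\tag{6}$$

*As $N\to\infty$, $\eta^S$ therefore converges to*

$$\eta(h)=\frac{\ln2}{2}-\int_0^\pi\frac{dk}{2\pi}\ln\Big(1+\frac{r_k}{\sqrt{r_k^2+2b_k^2}}\Big).\tag{7}$$

*This function is analytic on $(h_c,h_0)$. As $h\to h_c$ from either side,*

$$\frac{d\eta}{dh}=-\frac{1}{2\sqrt2\,\pi\gamma}\sqrt{\frac{h_0+(\gamma^2-1)/h_c}{h_0-h_c}}\;\ln\frac1{|h-h_c|}+O(1).\tag{8}$$

*Proof.* A hyperbolic rotation generated by $\tau^x$ brings $H_k(h_0)$ to $\epsilon^0_k\tau^z$. In this basis, which is the one used in Ref. [3], $H_k(h)=c_k\tau^z\pm ib_k\tau^y$ with $c_k$ real and $c_k^2-b_k^2=\epsilon_k^2$. Using $e^{-iH_kt}=\cos\epsilon_kt-iH_k\sin(\epsilon_kt)/\epsilon_k$, we find $\mathcal L=\prod_k\mathcal L_k$ with

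$$\mathcal L_k(t)=\frac{1+X_k}{1+2X_k},\qquad X_k=b_k^2\,\frac{\sin^2\epsilon_kt}{\epsilon_k^2}\ge0 .$$

If $\epsilon_k^2\le0$, then $X_k\to\infty$ and $\mathcal L_k\to1/2$. If $\epsilon_k^2>0$, we use the fact that $(1+c\sin^2\theta)^{-1}$ has mean $(1+c)^{-1/2}$. In both cases the mean of $\mathcal L_k$ is the corresponding factor in Eq. (6).

As in the Hermitian calculation of Ref. [12], the mean of the product factorizes if the real frequencies are rationally independent. Here this can be proved. The $\epsilon_k^2$ are distinct monic quadratics in $h$ with simple zeros, so their square roots are linearly independent functions of $h$. Each integer relation thus holds for at most countably many $h$. This proves Eq. (6), and Eq. (7) is the limit of its Riemann sum.

To extract the singularity, write

$$\epsilon_k^2=\zeta^2+\beta,\qquad \zeta=h_c\cos k-\frac h{h_c},\qquad \beta=\gamma^2\Big(\frac{h^2}{h_c^2}-1\Big).$$

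Near $h_c$, only a neighborhood of $k_c=\arccos(1/h_c)$ gives a singular contribution. At $(k_c,h_c)$,

$$|\partial_k\zeta|=\gamma,\qquad \partial_h\epsilon_k^2=\frac{2\gamma^2}{h_c},\qquad b_k=b_c=\frac{\gamma^2}{h_c}\sqrt{\frac{h_0-h_c}{h_0+(\gamma^2-1)/h_c}} .$$

The logarithm in Eq. (7) vanishes where $r_k=0$, so differentiation produces no boundary terms. Where $r_k>0$, its $h$ derivative is

$$\frac{\gamma^2/(\sqrt2\,b_ch_c)+O(|\zeta|+|\beta|)}{\sqrt{\zeta^2+\beta}}+O(1).$$

The error terms have bounded integrals. For either sign of $\beta$, the integral of $(\zeta^2+\beta)^{-1/2}$ over the part of a fixed neighborhood of $\zeta=0$ with $\zeta^2+\beta>0$ equals $\ln(1/|\beta|)+O(1)$. Collecting the factors gives Eq. (8). Analyticity on $(h_c,h_0)$ holds because $\epsilon_k^2>0$ there for all $k\in[0,\pi]$. ∎

The kink reported in Ref. [3] thus becomes a logarithmic divergence in the infinite-time and thermodynamic limits. Its amplitude is the same on both sides of the EP.

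## V. Extensive exceptional point of the $iXYZ$ model

**Theorem 2.** *Let $\Delta>0$, let $N$ be even, and let the initial state be $|0\rangle$.*

*(i) If $h>\Delta+(1+2\Delta+|\gamma|)N/\sqrt2$, the spectrum is real and $\mathcal L^{\rm rev}=1$.*

*(ii) Suppose that $\gamma$ and $\Delta$ are algebraically independent over $\mathbb Q$, as almost every pair is. For all sufficiently large $N$, there is a field $h\ge N/500$ at which $H$ has a nonreal eigenvalue and $\mathcal L^{\rm rev}\le1/2$.*

*In particular, for such $\gamma$, $\Delta$ and $N$,*

$$\frac N{500}\le h_{ep}(N)\le\Delta+\frac{1+2\Delta+|\gamma|}{\sqrt2}\,N .\tag{9}$$

The linear growth of $h_{ep}$ also holds for $\Delta<0$. Indeed, conjugation by $\prod_{l\,\rm even}\sigma_l^z\prod_l\sigma^x_l$ maps Eq. (3) at $\Delta$ to minus Eq. (3) at $-\Delta$.

### A. Real spectrum at large fields

Let $A=H-gM$, so that $\|A\|\le(1+2\Delta+|\gamma|)N/2$. The hypothesis of (i) gives $g>\sqrt2\|A\|$. Since $H$ conserves the parity of $M$, consider a unit eigenvector of fixed parity, $(gM-E)\psi=-A\psi$.

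All but at most one of the magnon numbers $m$ of that parity satisfy $|gm-E|\ge g$. The total weight of these sectors is at most $\|A\|^2/g^2<1/2$. Hence $\langle\psi|J|\psi\rangle\ne0$, so $H$ is diagonalizable with real spectrum. Lemma 1 completes the proof of (i).

### B. A resonance at an extensive field

We turn to (ii). Conjugation by $i^M$ reverses $\gamma$, so it suffices to prove the statement for $\gamma>0$. Fix $\Gamma\ge1$ and let $0<\Delta<\Gamma$. From now on $N$ is large, in a way that depends only on $\Gamma$. We restrict $H$ to even $M$ and set

$$n=2\Big\lfloor\frac{N}{600\sqrt{1+\Delta}}\Big\rfloor .$$

By the Perron–Frobenius theorem, the largest eigenvalue $e_+$ of $K_n$ is simple, and its unit eigenvector $\varphi$ has positive entries in the spin basis. The following lemma, proved in Appendix A, says that pair creation connects the top of this band to almost the bottom of the next one.

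**Lemma 2.** *For all but finitely many $\Delta\in(0,\Gamma)$, the operator $K_{n+2}$ has an eigenvalue $e_-$ whose spectral projector $\Pi$ satisfies $\Pi B\varphi\ne0$, and*

$$0\le\kappa n-e_+\le\frac n{100},\qquad 0\le e_-+n+2\le\frac n{100}.$$

Fix such a $\Delta$. At $\gamma=0$, the two levels cross at $g_0=(e_+-e_-)/2$, with energy $E_0=e_++ng_0$. We describe the surrounding region by the coordinates

$$a=g-g_*,\qquad y=E-(n+1)g-\frac{(\kappa-1)n}{2},\qquad\text{where } g_*=\frac{(\kappa+1)n}2\ge n .$$

The crossing has $|a|,|y|\le n/100$.

Label the sectors by the odd eigenvalues $d$ of $D=M-n-1$, and write $\psi_d$ for the components of a vector. For real $g$ and $E$, Eq. (5) gives on sector $d$

$$(d-1)g_*-(d+1)+da-y\;\le\;K+gM-E\;\le\;(d+1)(g_*+\kappa)+da-y .\tag{10}$$

For complex $g$ and $E$, the operator $K+gM-E$ is normal and the same bounds hold for the real parts. Therefore, in the window

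$$|{\rm Re}\,a|\le n/20,\qquad|{\rm Re}\,y|\le n/5,\tag{11}$$

we have

$$\|(K+gM-E)\psi_d\|\ge\tfrac12|d|\,n\,\|\psi_d\|\qquad\text{for }|d|\ge3 .\tag{12}$$

If in addition ${\rm Re}\,y\le-n/10$, such a bound also holds for $d=1$, with constant $n/20-2$. The same is true for $d=-1$ if ${\rm Re}\,y\ge n/10$.

### C. Complex energies at weak anisotropy

We follow only the eigenvalues that take part in the quench. Let $\chi(E;g,\gamma)$ be the minimal polynomial of the vector $|0\rangle$ under $H$, over the field $\mathbb C(g,\gamma)$. It is a monic factor of the characteristic polynomial, so by Gauss's lemma its coefficients are polynomials in $g$ and $\gamma$.

We have $\chi(H)|0\rangle=0$ for all parameters. Outside the zero set of a nonzero polynomial, the vectors $H^j|0\rangle$ with $j<\deg\chi$ are independent. At such parameters $\chi$ is the actual minimal polynomial of $|0\rangle$, and a root with ${\rm Im}\,E>0$ makes $|0\rangle$ unstable.

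On the real rectangle $X=\{|a|<n/20,\ |\gamma|<\Gamma+1\}$, define

$$F(g,\gamma)=\sum_{\chi(E)=0,\ |{\rm Re}\,y|<n/5}\max({\rm Im}\,E,0),$$

where roots are counted with multiplicity.

**Lemma 3.** *The point $(g_0,0)$ belongs to the support of $F$.*

*Proof.* By Eq. (12), the eigenspace of $K+g_0M$ at $E_0$ is $\mathbb C\varphi\oplus{\rm ran}\,\Pi$. First-order degenerate perturbation theory [13] gives an eigenvalue

$$E(\gamma)=E_0+\tfrac i2\gamma\|\Pi B\varphi\|+o(\gamma).$$

Along a sequence $\gamma\downarrow0$, and with a suitable phase, its unit eigenvector $\psi$ tends to $(\varphi+\Pi B\varphi/\|\Pi B\varphi\|)/\sqrt2$. Solving the eigenvalue equation for the sectors $m<n$ by a Neumann series gives

$$\langle0|\psi\rangle=\Big(\frac{i\gamma}2\Big)^{n/2}\Big[\frac1{\sqrt2}\langle0|G_0B^\dagger G_2B^\dagger\cdots G_{n-2}B^\dagger|\varphi\rangle+o(1)\Big],$$

where $G_m=(E_0-g_0m-K_m)^{-1}$.

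By Eq. (10), $E_0-g_0m$ exceeds the largest eigenvalue of the entrywise nonnegative matrix $K_m$. Each $G_m$ therefore has nonnegative entries and a positive diagonal. Since $\varphi$ is positive, the displayed matrix element is positive, and $\langle0|\psi\rangle\neq0$ for small $\gamma$ in the sequence.

In the spin basis $H^T=H$, so $\psi^T$ is a left eigenvector. Then $0=\psi^T\chi(H)|0\rangle=\chi(E(\gamma))\langle0|\psi\rangle$. Thus $E(\gamma)$ is a root of $\chi$, and $F(g_0,\gamma)>0$. ∎

### D. Persistence at finite anisotropy

The range of $\gamma$ in Lemma 3 may shrink rapidly with $N$. We now show that the support of $F$ nevertheless extends to every fixed $\gamma$. The first step is a Schrieffer–Wolff transformation [14], carried out in Appendix B.

**Lemma 4.** *There is a constant $\rho>0$, depending only on $\Gamma$, with the following property. For complex $g,\gamma$ with $|{\rm Re}\,a|\le n/20$ and $|\gamma|\le\Gamma+2$, the operator $H$ is similar to $K+gM+R$, where $\|R\|\le\rho$ and, for every unit vector $\psi$,*

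$$|{\rm Im}\langle\psi|JR|\psi\rangle|\le\rho\,|{\rm Im}\,\gamma|+\frac{3\rho}{n}|{\rm Im}\,g| .\tag{13}$$

**Lemma 5.** *Let $|\gamma|\le\Gamma+2$, and let $E$ be an eigenvalue in the window (11).*

*(a) If $g$ and $\gamma$ are real and $|{\rm Re}\,y|\ge n/10$, then $E$ is real.*

*(b) If $y$ is real, then $|{\rm Im}\,g|\le2\rho\,|{\rm Im}\,\gamma|$.*

*Proof.* Let $(K+gM-E)\psi=-R\psi$ with $\|\psi\|=1$. Equation (12) gives

$$\sum_{|d|\ge3}d^2\|\psi_d\|^2\le4\rho^2/n^2 .$$

In case (a), one of $\psi_{\pm1}$ is also $O(\rho/n)$. The vector is then concentrated in a single sector, so $\langle\psi|J|\psi\rangle\ne0$. Since $JR$ is Hermitian by Eq. (13), $E$ is real.

In case (b), the imaginary part of $\langle\psi|J(K+gM+R-E)|\psi\rangle=0$ reads

$${\rm Im}\,g\;\langle\psi|JD|\psi\rangle=-{\rm Im}\langle\psi|JR|\psi\rangle .$$

Both $J$ and $D$ change sign between $d=1$ and $d=-1$, so $JD$ has the same value on these two sectors. Hence $|\langle\psi|JD|\psi\rangle|\ge1-4\rho^2/n^2$. Equation (13) now gives the claim for large $n$. ∎

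We use two theorems on the analytic wave front set ${\rm WF}_A$ from Hörmander's book [15].

* **Theorem 8.4.8.** Let $f$ be bounded and holomorphic for ${\rm Re}\,z$ in an open set and small ${\rm Im}\,z$ in an open convex cone. Then the covectors in ${\rm WF}_A$ of its boundary value lie in the dual cone.
* **Theorem 8.5.6.** Let $\Phi$ be real-valued and real-analytic. If $\Phi$ attains its maximum over the support of a distribution $F$ at $x$, and $d\Phi(x)\ne0$, then $(x,\pm d\Phi(x))\in{\rm WF}_A(F)$.

**Lemma 6.** *For every open interval $I\subset(0,\Gamma)$, there is $(g,\gamma)\in X$ with $\gamma\in I$ at which $|0\rangle$ is unstable.*

*Proof.* By Lemma 5(a), roots near $|{\rm Re}\,y|=n/5$ contribute nothing to $F$, so $F$ is continuous. We first bound its wave front set.

Given a point of $X$, choose $y_+\in(n/10,n/5)$ and $y_-\in(-n/5,-n/10)$ different from ${\rm Re}\,y$ for every root of $\chi$. At real parameters, all roots have $|{\rm Im}\,y|\le\rho$ by Lemma 4. Hence no root lies on the boundary of the rectangle

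$$y_-<{\rm Re}\,y<y_+,\qquad|{\rm Im}\,y|<\rho+1,$$

and this remains true at nearby complex parameters.

In the wedge ${\rm Im}\,g>2\rho|{\rm Im}\,\gamma|$, Lemma 5(b) also excludes roots on the segment $[y_-,y_+]$. The sum $f(g,\gamma)$ of the $y$ values of the roots in the upper half of the rectangle is therefore bounded and holomorphic in that wedge. By continuity of roots and Lemma 5(a), ${\rm Im}\,f$ converges locally uniformly to $F$ as the parameters become real.

Thus $F=(f_0-\bar f_0)/2i$ locally, where $f_0$ is the boundary value of $f$. Complex conjugation reverses the covectors of a wave front set. Theorem 8.4.8 then shows that every covector $(\xi_g,\xi_\gamma)$ in ${\rm WF}_A(F)$ obeys

$$|\xi_\gamma|\le2\rho\,|\xi_g| .\tag{14}$$

Suppose now that $F=0$ at all points of $X$ with $\gamma\in I$. Choose $\gamma_1\in I$, put $L=n/50$, and maximize

$$\Phi(g,\gamma)=\gamma-2\Gamma(g-g_0)^2/L^2$$

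over the part of ${\rm supp}\,F$ in the box $|g-g_0|\le L$, $-1\le\gamma\le\gamma_1$. This box is contained in $X$.

By Lemma 3 the maximum is nonnegative. On the sides and bottom of the box $\Phi<0$, and the top does not meet the support. The maximum is therefore attained in the interior. Theorem 8.5.6, applied in the open box, and Eq. (14) give $1\le2\rho\cdot4\Gamma/L$. This is false for large $N$.

So $F>0$ on a nonempty open set with $\gamma\in I$. This set contains a point at which $\chi$ is the actual minimal polynomial of $|0\rangle$, and there $|0\rangle$ is unstable. ∎

### E. Completion of the proof

Since $(\kappa+1)/2\ge\sqrt{(1+\Delta)/2}$, every point of $X$ has

$$h>0.95\,g_*\ge(1-o(1))\frac{0.95\,N}{300\sqrt2}>\frac N{500}.$$

Let $Z_N$ be the set of real pairs $(\gamma,\Delta)$ for which $|0\rangle$ is not unstable at any $h\ge N/500$. By Lemmas 2 and 6, $Z_N\cap(0,\Gamma)^2$ has empty interior.

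Instability means that the span of the vectors $H^j|0\rangle$, $j<2^N$, contains an eigenvector with ${\rm Im}\,E>0$. By the Tarski–Seidenberg theorem [16], $Z_N$ is therefore described by sign conditions on finitely many nonzero polynomials in $(\gamma,\Delta)$ with rational coefficients.

None of these polynomials vanishes at an algebraically independent pair. If such a pair in $(0,\Gamma)^2$ belonged to $Z_N$, a whole neighborhood would belong to it, which is impossible. Since $\Gamma$ is arbitrary, Lemma 1 gives (ii). ∎

## VI. Conclusion

The long-time Loschmidt echo detects $\mathcal{RT}$-symmetry breaking in both chains, but on different field scales. In the $iXY$ chain, the derivative of the averaged rate function diverges logarithmically at $\sqrt{1+\gamma^2}$. In the $iXYZ$ chain with generic couplings, complex energies occur at fields proportional to $N$, where they suppress the revivals of the polarized state. This order of growth is sharp. The continued factorization surface (1) therefore does not guarantee a real spectrum.

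These results are compatible with the numerical data of Refs. [3,8], which concern short chains and finite grids of fields. They do imply that the transient feature seen near Eq. (1) cannot be identified with the onset of an entirely real spectrum in long chains.

Several questions remain open. We have not estimated the smallest $N$ to which Theorem 2 applies, the widths of the unstable field intervals, or the time needed to observe them. We also do not claim that every field below $h_{ep}(N)$ is in the broken phase. Algebraically dependent couplings, alternating fields and long-range interactions are not covered.

## Appendix A: Proof of Lemma 2

The proof uses a determinant for the matrix element of two adjacent spin flips, of the kind studied in Ref. [17]. We show that its leading coefficient in $\Delta$ is a nonzero rational function by taking residues at coinciding rapidities, as in the form factor bootstrap [18]. A degree count then supplies admissible momenta at finite magnon density.

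### 1. Bethe ansatz input

Write $\Delta=(q+q^{-1})/2$ with $q$ near $i$, and put

$$p=q^2,\qquad w(v)=\frac{pv-1}{q(v-1)} .$$

We use the following results of the algebraic Bethe ansatz [19,20]. They are written in exponentiated rapidities $v=e^{2\mu}$, for which $w=\sinh(\mu+\ln q)/\sinh\mu$.

*Eigenstates.* Let $\mathsf B$ and $\mathsf C$ be the off-diagonal entries of the monodromy matrix. Suppose that distinct, nonsingular $v_1,\dots,v_m$ satisfy

$$w(v_a)^N=\prod_{c\ne a}\frac{pv_a-v_c}{v_a-pv_c}.\tag{A1}$$

Then $|v\rangle=\prod_a\mathsf B(v_a)|0\rangle$ and $\langle v|=\langle0|\prod_a\mathsf C(v_a)$, if nonzero, are right and left eigenvectors of $K_m$. With $w_a=w(v_a)$, their energy is $\sum_a(w_a+w_a^{-1})/2$. Their eigenvalue under the lattice shift $U$ is $\prod_aw_a$.

*Local operators* [20]. For a pair of neighboring sites, $\mathsf B(1)^2=\sigma^-_1\sigma^-_2U^2$.

*Slavnov's formula* [19,20]. For $v$ as above and arbitrary nonzero $s_1,\dots,s_m$,

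$$\langle v|\prod_b\mathsf B(s_b)|0\rangle=C\,\frac{\det[\Omega_a(s_b)]}{\prod_{b<b'}(s_b-s_{b'})},$$

$$\Omega_a(s)=\frac{\prod_{c\ne a}(pv_c-s)-w(s)^{-N}\prod_{c\ne a}(v_c-ps)}{v_a-s}.\tag{A2}$$

The prefactor $C$ is finite and nonzero, including when some $s_b$ tend to $1$.

At $\Delta=0$ we have $p=-1$ and $v=(w+i)/(w-i)$. For even $m$, Eq. (A1) then becomes $w_a^N=-1$. Take distinct solutions with $w_aw_c\ne-1$ for all $a,c$, so that the $v_a$ are finite and $v_a+v_c\ne0$. The Jacobian of Eq. (A1) is diagonal and invertible, so these solutions continue analytically to small $\Delta$. The product $\prod_aw_a$ stays constant because Eq. (A1) makes it an $N$th root of unity.

### 2. Leading order of the matrix element

Fix $N$ and $n$. Let $z_1,\dots,z_n$ be the numbers $e^{\pm i\pi/N},e^{\pm3i\pi/N},\dots,e^{\pm i(n-1)\pi/N}$, and let $u_b$ be their rapidities. They describe the highest free-fermion level of $K_n$, and they satisfy

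$$\prod_bz_b=1,\qquad u_k+u_b\ne0,\qquad u_b^2\ne-1 .$$

The last property is equivalent to $z_b\ne\pm1$. For small $\Delta$, the continued vector $|u\rangle$ is a multiple of $\varphi$, because the highest level is simple.

Let $v_1,\dots,v_{n+2}$ be a second solution, with $\prod_aw_a=1$ and $v_a\ne u_b$. Both states are shift invariant, so

$$\langle v|B|u\rangle=N\langle v|\mathsf B(1)^2|u\rangle .$$

Apply Eq. (A2) with $s_b=u_b$ for $b\le n$, and eliminate $w(u_b)^{-N}$ with Eq. (A1). Up to a nonzero factor, column $b$ becomes

$$\frac{\prod_{c\ne a}(pv_c-u_b)\prod_{k\ne b}(u_k-pu_b)-\prod_{c\ne a}(v_c-pu_b)\prod_{k\ne b}(pu_k-u_b)}{v_a-u_b}.$$

The numerator vanishes identically at $p=-1$. Its $p$ derivative there is $-Q_{ab}\prod_{k\ne b}(u_k+u_b)$, where

$$Q_{ab}=\prod_{c\ne a}(v_c+u_b)\Big[\sum_{k=1}^n\frac{u_k-u_b}{u_k+u_b}-\sum_{c\ne a}\frac{v_c-u_b}{v_c+u_b}\Big].$$

Next let $s_{n+1},s_{n+2}\to1$, where $w(s)^{-N}=O((s-1)^N)$. Up to a nonzero factor, the last two columns become $[(v_a-s)(pv_a-s)]^{-1}$ and its $s$ derivative, evaluated at $s=1$. Since $p+1=2q\Delta$, we obtain

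$$\langle v|B|u\rangle=C'\Delta^n\,[\mathcal D+O(\Delta)],\qquad C'\ne0,\tag{A3}$$

$$\mathcal D=\det\Big[\ \frac{Q_{ab}}{v_a-u_b}\ \Big|\ \frac1{v_a^2-1}\ \Big|\ \frac1{(v_a^2-1)^2}\ \Big].$$

Here $a=1,\dots,n+2$ labels the rows, $b=1,\dots,n$ labels the first $n$ columns, and all rapidities are taken at $\Delta=0$.

### 3. The coefficient is not identically zero

Regard $\mathcal D$ as a rational function of $w_1,\dots,w_{n+1}$, with $w_{n+2}=(w_1\cdots w_{n+1})^{-1}$. Keep $w_{n+1}$ generic and let $w_b\to z_b$ for all $b\le n$. In this limit $w_{n+1}w_{n+2}=1$, which means $v_{n+1}v_{n+2}=-1$. The terms with $c\le n$ cancel the first sum in $Q_{bb}$, leaving

$$Q_{bb}\to-2(v_{n+1}v_{n+2}-u_b^2)\prod_{k\ne b}(u_k+u_b)=2(1+u_b^2)\prod_{k\ne b}(u_k+u_b)\ne0 .$$

The product $\mathcal D\prod_b(v_b-u_b)$ tends to $\prod_bQ_{bb}$ times the lower right $2\times2$ minor. That minor is nonzero when $v_{n+1}^2\ne v_{n+2}^2$, which holds for generic $w_{n+1}$. Hence $\mathcal D\not\equiv0$.

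### 4. Choice of momenta

The polynomial $Q_{ab}$ does not depend on $v_a$ and has degree at most one in each other $v_c$. Multiply row $a$ by $(v_a^2-1)^2\prod_b(v_a-u_b)$. The determinant becomes a polynomial of degree at most $2n+3$ in each $v_a$: row $a$ contributes $n+3$, and the other rows together contribute $n$. Multiplying by $\prod_a(w_a-i)^{2n+3}$ turns it into a polynomial in the $w_a$ with the same degree bound.

To exclude inadmissible momenta, multiply further by

$$\prod_{a<c}(w_a-w_c)(1+w_aw_c)\ \prod_a\Big[(1+w_a^2)\prod_b(w_a-z_b)\Big].$$

The degree in each variable is now at most $5n+7$. Substituting for $w_{n+2}$ and clearing denominators gives a nonzero polynomial in $w_1,\dots,w_{n+1}$, of degree at most $10n+14$ in each.

A nonzero polynomial cannot vanish on a product of sets that each have more elements than its degree in the corresponding variable [21]. We may therefore choose $w_1,\dots,w_{n+1}$ among the $10n+16$ solutions of $w^N=-1$ nearest to $-1$, so that this polynomial is nonzero. Since $n+1$ is odd, $w_{n+2}^N=-1$ as well. The resulting momenta satisfy all the conditions above, and $\mathcal D\ne0$.

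The first $n+1$ momenta lie within

$$\theta=\frac{(10n+15)\pi}{N}\le\frac{11\pi}{300\sqrt{1+\Delta}}$$

of $\pi$, where $\Delta$ is the value used to define $n$. The energy $e(0)=\sum_a{\rm Re}\,w_a$ of this free-fermion state thus satisfies

$$e(0)+n+2\le\frac{(n+1)\theta^2}{2}+2\le\frac{0.007\,(n+1)}{1+\Delta}+2 .\tag{A4}$$

### 5. Continuation in $\Delta$

By Rellich's theorem [13], the eigenvalues and eigenprojectors of the Hermitian family $K_{n+2}$ can be chosen analytic for all real $\Delta$. The same holds for $\varphi$.

By Eq. (A3), some branch $e(\Delta)$ starting at $e(0)$ has $\Pi(\Delta)B\varphi(\Delta)\ne0$ for arbitrarily small $\Delta$. This analytic vector function has finitely many zeros in $[0,\Gamma]$. At fixed $N$, only finitely many values of $n$ occur, so only finitely many $\Delta$ are excluded in total. We take $e_-=e(\Delta)$.

The Hellmann–Feynman formula and Eq. (5) give

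$$(1+\Delta)\,e'(\Delta)=(1+\Delta)\langle V\rangle\le e(\Delta)+n+2 .$$

Hence $(e+n+2)/(1+\Delta)$ is nonincreasing. Together with Eqs. (5) and (A4), this yields $0\le e_-+n+2\le n/100$ for large $N$.

Finally, $e_+$ is nondecreasing in $\Delta$, so $e_+\ge n\cos(\pi/300)$. A trial state with $n$ adjacent magnons gives $e_+\ge\Delta(n-1)$. With Eq. (5), these bounds give $0\le\kappa n-e_+\le n/100$ for large $N$. ∎

## Appendix B: Proof of Lemma 4

Let

$$W=\frac{i\gamma}2(B+B^\dagger),\qquad S=\frac{i\gamma}{4g}(B-B^\dagger).$$

The operator $S$ conserves the parity of $M$, and $[S,gM]=-W$. Therefore $e^SHe^{-S}=K+gM+R$ with

$$R=\sum_{j\ge1}\frac1{j!}\,{\rm ad}_S^j\Big(K+\frac j{j+1}W\Big).$$

Each bond term of $S$ has norm $s/2$, where $s=|\gamma|/(2|g|)$. An operator on $\ell$ consecutive sites overlaps at most $\ell+1$ bonds, and each commutator enlarges its support by at most one site. For a bond operator $O$, this gives

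$$\frac1{j!}\|{\rm ad}_S^jO\|\le\frac{(j+1)(j+2)}2\,s^j\,\|O\| .$$

For $s\le1/2$, the sum of these coefficients over $j\ge1$ is $(1-s)^{-3}-1\le14s$. Thus

$$\|R\|\le7sN(1+2\Delta+|\gamma|).$$

On the complex domain $|g|\ge n/2$, $|\gamma|\le\Gamma+3$, the right-hand side is bounded by a constant $\rho$ depending only on $\Gamma$, because $N/n$ is bounded. Since $R$ is holomorphic, Cauchy's estimates give $\|\partial_\gamma R\|\le\rho$ and $\|\partial_gR\|\le3\rho/n$ on the domain of the lemma, where ${\rm Re}\,g\ge0.95n$.

For real parameters, $S^\dagger=S$ and $JSJ=-S$. It follows that $Je^SHe^{-S}$ is Hermitian, and hence so is $JR$. Comparing $R(g,\gamma)$ with $R({\rm Re}\,g,{\rm Re}\,\gamma)$ by means of the derivative bounds proves Eq. (13). ∎
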